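# Value sets of binary forms over number fields: equality and inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry and Koymans classified the rational binary forms of a given degree $d\ge3$ and non-zero discriminant that have the same value set on $\mathbb Z^2$. We solve this problem over the ring of integers of every number field, for all binary forms with complex coefficients and at least three distinct zeros. We also determine when the values of $F$ are all values of $G$, provided $\deg F\le\deg G$. Over $\mathbb Z$, this happens as soon as $G$ represents $F(x)$ for more than $5/6$ of all $x$, and $5/6$ is optimal.

## 1. Introduction

### Known results

Let $F,G\in\mathbb Q[X,Y]$ be binary forms of the same degree $d\ge3$ with non-zero discriminants. Suppose that $F(\mathbb Z^2)=G(\mathbb Z^2)$ and that $F,G$ are not $\mathrm{GL}_2(\mathbb Z)$-equivalent. Fouvry and Koymans proved that, up to equivalence and order, they are $H(X,Y)$ and $H(2X,Y)$, where $H$ has an automorphism of order 3 in $\mathrm{GL}_2(\mathbb Z)$. They deduced that a form is determined by its values at primitive vectors, and also by its values with multiplicities.

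Seven of the ten possible automorphism groups are treated in [FK1], and the other three in [FK2, FK3]. The last paper relies on a computer enumeration of the coverings of $\mathbb Z^2$ by at most six lattices. Cremona and Koymans [CK] have since classified the minimal coverings by at most eight lattices. For quadratic forms, including the theorem of Delone and Watson, see [FK4]. To my knowledge, [FK1–FK3] is the best previous result in degree at least 3.

### Definitions

Let $K\subset\mathbb C$ be a number field of degree $n$ with ring of integers $\mathcal O$. Ideals are integral and non-zero, and $\mathrm{Nm}$ is the absolute norm.

- A *form* is a binary form with complex coefficients and at least three distinct zeros in $\mathbb P^1(\mathbb C)$. Repeated zeros are allowed.
- A *lattice* is a finitely generated $\mathcal O$-submodule of $K^2$ that spans $K^2$.
- A *pair* $(F,L)$ consists of a form and a lattice. It is *isomorphic* to $(G,M)$ if $G\circ\rho=F$ and $\rho L=M$ for some $\rho\in \mathrm{GL}_2(K)$. For $L=M=\mathcal O^2$ this is $\mathrm{GL}_2(\mathcal O)$-equivalence.

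The group $\mathrm{Aut}(F)=\{g\in \mathrm{GL}_2(K):F\circ g=F\}$ is finite, since an element fixing every zero of $F$ is a scalar root of unity. Let $\mathrm{Aut}(F,P)$ be the stabiliser of the lattice $P$ in this group.

Let $\mathbb P(P,\mathfrak n)$ be the set of lattices $Q\subset P$ with $P/Q\cong\mathcal O/\mathfrak n$. It is a projective line over $\mathcal O/\mathfrak n$, with
$$\psi(\mathfrak n)=\mathrm{Nm}\,\mathfrak n\prod_{\mathfrak p\mid\mathfrak n}\left(1+\frac1{\mathrm{Nm}\,\mathfrak p}\right)$$
members, and their union is $P$. Call $\mathfrak n$ **transitive for $(F,P)$** if $\mathrm{Aut}(F,P)$ acts transitively on $\mathbb P(P,\mathfrak n)$. In that case
$$F(Q)=F(P)\qquad\text{for all }Q\in\mathbb P(P,\mathfrak n).\tag{1}$$

### New results

The first two theorems say that (1) explains every coincidence.

**Theorem 1 (equality).** *Let $(F,L)$ be a pair. Let $P$ be a lattice that is maximal subject to $L\subset P\subset\bigcup_{g\in\mathrm{Aut}(F)}gL$. For each ideal $\mathfrak n$ transitive for $(F,P)$, choose $Q_{\mathfrak n}\in\mathbb P(P,\mathfrak n)$. Then the pairs $(F,Q_{\mathfrak n})$ represent, without repetition, all isomorphism classes of pairs $(G,M)$, of any degree, with $G(M)=F(L)$. Their number is bounded in terms of $n$ alone.*

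The classes of forms on $\mathcal O^2$ are those for which $Q_{\mathfrak n}$ is free. This means that $\mathfrak n$ lies in the inverse of the Steinitz class of $P$.

**Theorem 2 (inclusion).** *Let $(F,L),(G,M)$ be pairs with $\deg F\le\deg G$. Then $F(L)\subset G(M)$ if and only if there are a lattice $P\supset L$, an ideal $\mathfrak n$ transitive for $(F,P)$, a lattice $Q\in\mathbb P(P,\mathfrak n)$, and $\rho\in \mathrm{GL}_2(K)$, such that $G\circ\rho=F$ and $\rho Q\subset M$.*

**Theorem 3.** *Suppose $K$ has a real embedding, and let $m$ be the odd part of $|\mathrm{Aut}(F,P)|$. The ideals transitive for $(F,P)$ are exactly $\mathcal O$ and the prime ideals of norm $m-1$. Hence at most $n+1$ isomorphism classes share a value set. This bound is attained whenever 2 splits completely in $K$.*

For $K=\mathbb Q$ this recovers the Fouvry–Koymans theorem without any computer calculation. Theorems 2 and 3 also show that, for $\deg F\le\deg G$, we have $F(\mathbb Z^2)\subset G(\mathbb Z^2)$ exactly when one of the following holds with integer matrices $A,A'$:

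- $F=G\circ A$;
- $F=H\circ A$ and $H(2X,Y)=G\circ A'$, for a form $H$ with $H(Y,-X-Y)=H(X,Y)$.

Write $\|z\|$ for the largest absolute value of a conjugate of a coordinate of $z$. Densities in a lattice are taken over $\|x\|\le B$ as $B\to\infty$.

**Theorem 4 (gap).** *Suppose $\deg F\le\deg G$ and $F(L)\not\subset G(M)$. Then $\{x\in L:F(x)\in G(M)\}$ has density at most $1-\varepsilon_n$, where $\varepsilon_n>0$ depends only on $n$. For $K=\mathbb Q$ the density is at most $5/6$. Equality holds for $F=XY(3X+Y)$, $G=2XY(3X+2Y)$ and $L=M=\mathbb Z^2$.*

A vector of $L$ is *primitive* if it lies in $\mathfrak pL$ for no prime $\mathfrak p$.

**Theorem 5 (rigidity).** *Two pairs are isomorphic if they represent each non-zero number equally often, or if they have the same set of values at primitive vectors.*

The hypothesis of three zeros cannot be dropped, since all the $X^kY$ have value set $\mathcal O$ on $\mathcal O^2$. We do not treat inclusions with $\deg F>\deg G$, where non-linear substitutions occur.

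The reduction to lattice coverings follows [FK1], which builds on the use of lines on the surface $F(x)=G(y)$ in [HB, SX, FW]. The main new ingredient is Proposition 6, which replaces the enumeration of coverings by a short induction. Sections 4 and 5 prove the Diophantine input in the required generality.

## 2. Coverings by the translates of a lattice

Put $\hat{\mathcal O}=\prod_{\mathfrak p}\mathcal O_{\mathfrak p}$ and $\hat L=L\otimes\hat{\mathcal O}=\prod_{\mathfrak p} L_{\mathfrak p}$. Inclusions between finite unions of lattices can be tested in a finite quotient, and hence on completions.

Fix a lattice $N$ and a basis of $\hat N\cong\hat{\mathcal O}^2$. For a primitive $u\in\hat N$ and an ideal $\mathfrak a$, put
$$[u,\mathfrak a]=\hat{\mathcal O}u+\mathfrak a\hat N=\{w\in\hat N:\det(u,w)\in\mathfrak a\hat{\mathcal O}\}.$$
These are the completions of the members of $\mathbb P(N,\mathfrak a)$. They cover $\hat N$, because every vector is a multiple of a primitive one. Every open submodule of $\hat N$ containing $u$ equals $[u,\mathfrak a]$ for some $\mathfrak a$.

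For primitive $u,w$, write $w\sim u\pmod{\mathfrak a}$ if $\det(u,w)\in\mathfrak a\hat{\mathcal O}$. This is equivalent to $[w,\mathfrak a]=[u,\mathfrak a]$. For a finite group $\Gamma\subset \mathrm{GL}_2(K)$, write $\Gamma M$ for the *union* of the lattices $gM$.

**Proposition 6.** *Let $L\subset\Gamma M$, and put $N=\sum_{g\in\Gamma}gL$. There are $g_0\in\Gamma$, a lattice $P\supset L$ and an ideal $\mathfrak n$ such that $g_0M\cap N\in\mathbb P(P,\mathfrak n)$ and the stabiliser $\Gamma_P$ acts transitively on $\mathbb P(P,\mathfrak n)$.*

*Proof.* The lattice $L$ lies in no $\mathfrak pN$, so $\hat L=[u,\mathfrak l]$ for some primitive $u\in\hat N$. Choose $g_0$ with $u\in g_0\hat M$, and put $Q=g_0M\cap N$. Then $L\subset\Gamma Q$, and $\hat Q=[u,\mathfrak a]$ for some $\mathfrak a$.

Write $\mathfrak a=\mathfrak b\mathfrak n$, where $\mathfrak n$ is the full part of $\mathfrak a$ at the primes with $v_{\mathfrak p}(\mathfrak a)>v_{\mathfrak p}(\mathfrak l)$. Then $\mathfrak b$ divides $\mathfrak l$ and is coprime to $\mathfrak n$. Define $P$ by $\hat P=[u,\mathfrak b]$. Thus $L\subset P$ and $Q\in\mathbb P(P,\mathfrak n)$.

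Put $\mathfrak n_j=\prod_{\mathfrak p\mid\mathfrak n}\mathfrak p^{\max(v_{\mathfrak p}(\mathfrak n)-j,\,0)}$. We prove the following by descending induction on $j\ge0$.

> $(S_j)$ Every primitive $w\in\hat N$ satisfies $w\sim gu\pmod{\mathfrak n_j}$ for some $g\in\Gamma_P$.

This is trivial for large $j$. Assume $(S_{j+1})$, and let $w$ be primitive. After applying an element of $\Gamma_P$, we may assume $w\sim u\pmod{\mathfrak n_{j+1}}$. The components of $w$ at primes not dividing $\mathfrak n$ are irrelevant to $(S_j)$, so we replace them by those of $u$.

Let $r\in\hat{\mathcal O}$ be a uniformiser at each $\mathfrak p\mid\mathfrak n$ and equal to 1 elsewhere. At $\mathfrak p\nmid\mathfrak n$, the component of $\det(u,r^jw)$ is zero. At $\mathfrak p\mid\mathfrak n$, its valuation is at least $v_{\mathfrak p}(\mathfrak n)-1\ge v_{\mathfrak p}(\mathfrak l)$. Hence $r^jw\in\hat L$, and so $r^jw\in[gu,\mathfrak a]$ for some $g\in\Gamma$. This means that
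$$w\sim gu\pmod{\mathfrak b\mathfrak n_j}.$$
Modulo $\mathfrak b$ this reads $u\sim gu$, so $gP=P$. This proves $(S_j)$.

By $(S_0)$, the group $\Gamma_P$ is transitive on $\mathbb P(N,\mathfrak n)$. Since $P_{\mathfrak p}=N_{\mathfrak p}$ for $\mathfrak p\mid\mathfrak n$, intersection with $P$ is an equivariant bijection from this set to $\mathbb P(P,\mathfrak n)$. ∎

## 3. Transitive ideals

*Proof of Theorem 3.* View $\Delta=\mathrm{Aut}(F,P)$ as a finite subgroup of $\mathrm{GL}_2(\mathbb R)$. Then $\Delta\cap \mathrm{SL}_2$ is a cyclic group $\langle h\rangle$ of index at most 2. Any other element has eigenvalues $1$ and $-1$. It therefore fixes a $K$-line $\ell$, and hence the point $(\ell\cap P)+\mathfrak nP$ of $\mathbb P(P,\mathfrak n)$. So if $\Delta$ is transitive, then $\langle h\rangle$ is transitive too.

Let $\mathfrak n\ne\mathcal O$ be transitive. Let $\mathfrak p^r$ exactly divide $\mathfrak n$, with $r\ge1$, and put $q=\mathrm{Nm}\,\mathfrak p$. Transitivity passes to divisors, so $h$ has no eigenline modulo $\mathfrak p$. Therefore $A=\mathcal O_{\mathfrak p}[h]$ is the ring of integers of the unramified quadratic extension of $K_{\mathfrak p}$, and $P_{\mathfrak p}\cong A$. This identifies
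$$\mathbb P(P,\mathfrak p^r)=(A/\mathfrak p^rA)^\times/(\mathcal O/\mathfrak p^r)^\times .$$
The norm maps this set onto $(\mathcal O/\mathfrak p^r)^\times$ modulo squares. This map is $h$-invariant, because $\det h=1$. By transitivity every unit modulo $\mathfrak p^r$ is a square. So $q^{r-1}(q-1)$ is odd, which forces $q$ to be even and $r=1$.

A root of unity in $A$ of odd order and norm 1 has order dividing $q+1$. Thus $m\mid q+1$. Transitivity shows that the odd number $q+1$ divides $|\Delta|$, so $m=q+1$. If $\mathfrak n$ has $s$ prime factors, then $\psi(\mathfrak n)=m^s$ divides $|\Delta|$. Hence $s=1$.

Conversely, let $q=\mathrm{Nm}\,\mathfrak p$ be even, and suppose $\langle h\rangle$ has a subgroup of order $q+1$. The eigenvalues of its non-identity elements are non-trivial $(q+1)$-th roots of unity. They remain non-trivial in characteristic 2, and they lie outside $\mathbb F_q$ because $\gcd(q+1,q-1)=1$. The subgroup therefore acts freely, and so transitively, on the $q+1$ points of $\mathbb P(P,\mathfrak p)$.

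There are at most $n$ primes above 2, so the bound $n+1$ follows from Theorem 1, which is proved in Section 6. For sharpness, take $F=XY(X+Y)$. Its automorphism group has order 6 and preserves $\mathcal O^2$. ∎

The next two examples show that Theorem 3 needs a real embedding.

**Example A.** Every prime power $q$ is the norm of a transitive prime over some field. Let $\zeta$ have order $q^2-1$, and let $K\subset\mathbb Q(\zeta)$ be the fixed field of $\zeta\mapsto\zeta^q$. Identify $P=\mathbb Z[\zeta]=\mathcal O\oplus\mathcal O\zeta$ with $\mathcal O^2$. A prime $\mathfrak p\mid q$ has norm $q$, and $\zeta$ generates the multiplicative group of $P/\mathfrak pP=\mathbb F_{q^2}$. So $\mathfrak p$ is transitive for $(F,P)$, where $F=\prod_{j=1}^{q^2-1}X\circ\zeta^j$.

**Example B.** Let $K=\mathbb Q(i)$, $F=XY(X^4-Y^4)$ and $\theta=(1+i)/2$. The group $\mathrm{Aut}(F)$ is the binary tetrahedral group generated by $\mathrm{diag}(i,-i)$ and $\theta\left(\begin{smallmatrix}1&1\\ i&-i\end{smallmatrix}\right)$. The other rotations of the octahedron of zeros do not lift, since $-i$ is not a sixth power in $K$.

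This group preserves $P=\mathcal O^2+\mathcal O\theta(1,1)$ and permutes the six zero lines transitively. So a transitive ideal has $\psi(\mathfrak n)\le6$. The six lines have primitive generators $(1,0)$, $(0,1)$ and $\theta(1,i^j)$ in $P$. Their pairwise determinants, in a basis of $P$, divide $1+i$. Hence the transitive ideals are $(1)$, $(1+i)$, $(2)$, $(2+i)$ and $(2-i)$. By Theorem 1, exactly five $\mathrm{GL}_2(\mathbb Z[i])$-classes of forms have value set $F(\mathbb Z[i]^2)$.

## 4. Counting lemmas

Let $B$ be large and put $\mathcal B=\{x\in\mathcal O^2:\|x\|\le B\}$. Implied constants may depend on $K$, on the forms, and on fixed exponents $C$ and $\varepsilon$. We begin with three elementary facts.

**(a)** Let $\Lambda\subset\mathcal O^2$ be a lattice. Let $\mathcal C\subset K^2\otimes\mathbb R$ be a product, over the infinite places, of convex bodies stable under scalars of absolute value at most 1. Then either $\Lambda\cap\mathcal C$ lies on a $K$-line through 0, or it has $O(\mathrm{vol}\,\mathcal C/[\mathcal O^2:\Lambda])$ points.

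Indeed, multiplying two independent vectors by an integral basis gives $2n$ $\mathbb R$-independent lattice points in a fixed dilate of $\mathcal C$. A symmetric convex body whose lattice points span the space contains $O(\text{volume}/\text{covolume})$ of them.

**(b)** Any $J$ $K$-lines through 0 contain $O(B^nJ^{1/2})$ points of $\mathcal B$. In particular, $o(B^{2n})$ lines contain $o(B^{2n})$ points.

Indeed, let $\lambda_1\le\lambda_2\le\cdots$ be the sizes of the shortest non-zero integral vectors on the lines. Then $\lambda_j\gg j^{1/(2n)}$. By packing, the $j$-th line contains $O((B/\lambda_j)^n)$ non-zero points of $\mathcal B$. Now sum over $j$.

**(c)** In the ring of integers of a fixed number field, an element $a$ with $0<\|a\|\le B^C$ has $O(B^\varepsilon)$ divisors $b$ with $\|b\|\le B^C$.

This follows from the divisor bound for ideals and Dirichlet's unit theorem. Applied to two independent linear factors over a splitting field, it shows that a form over $\mathcal O$ takes each non-zero value $O(B^\varepsilon)$ times on $\mathcal B$.

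Below, $\mathrm{Ht}_E$ is the multiplicative projective height relative to a number field $E$, that is, the absolute height raised to the power $[E:\mathbb Q]$.

**Lemma 7.** *For a form $G$ over $\mathcal O$ there is $C$ such that $\|y\|\ll\|G(y)\|^C$ for all $y\in\mathcal O^2$ with $G(y)\ne0$.*

*Proof.* Let $m_1,m_2,m_3$ be pairwise non-proportional linear factors of $G$, with integral coefficients in a splitting field $E$. Normalise the infinite absolute values of $E$ so that their product is the absolute norm. Roth's theorem over $E$ [BG, Chapter 6] gives
$$\prod_{w\mid\infty}\min_i\frac{|m_i(y)|_w}{|y|_w}\gg \mathrm{Ht}_E(y)^{-5/2}.$$
At each $w$, two of the $|m_i(y)|_w$ are $\gg|y|_w$. Also $\prod_{w\mid\infty}|y|_w\ge \mathrm{Ht}_E(y)$. Since $m_1(y)m_2(y)m_3(y)$ divides a fixed multiple of $G(y)$, we obtain $\|G(y)\|^{[E:\mathbb Q]}\gg \mathrm{Ht}_E(y)^{1/2}$.

Each $y_i^{\deg G}/G(y)$ is a fixed rational function of $(y_1:y_2)$. So the height of the algebraic integer $y_i$, and hence $\|y_i\|$, is polynomially bounded in $\|G(y)\|$. ∎

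We quote two results.

- **Auxiliary surfaces** ([PS, §5]; see also [Li], and [Sa, Wa] over $\mathbb Q$). Let $W\subset\mathbb P^3_K$ be a geometrically irreducible surface of degree $k$. Some homogeneous polynomial over $K$ of degree $O_{W,\varepsilon}(Z^{3/(2\sqrt k)+\varepsilon})$ vanishes at every point of $W(K)$ with $\mathrm{Ht}_K\le Z$, but not identically on $W$.
- **Curves** ([BCK, Theorem 1]). An irreducible curve of degree $e$ in $\mathbb P^3_K$ has $O_K(e^2Z^{2/e}(\log Z)^{12})$ $K$-points with $\mathrm{Ht}_K\le Z$, for $Z>2^n$.

**Lemma 8.** *Let $W\subset\mathbb P^3_K$ be a surface whose geometric components all have degree at least 3. All but $O(Z^{15/8})$ of its $K$-points with $\mathrm{Ht}_K\le Z$ lie on $K$-rational lines contained in $W$.*

*Proof.* Apply the first result to each component defined over $K$, and intersect each other component with a conjugate. The points then lie on a curve in $W$ of degree $D\ll Z^{\sqrt3/2+\varepsilon}$.

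Consider a geometric component of this curve, of degree $e$. If it is not defined over $K$, it has at most $e^2\ll eZ$ $K$-points, by Bézout's theorem. If it is defined over $K$ and $e\ge2$, the second result gives $O(eZ^{1+\varepsilon})$ points, as one sees by separating $e\le\log Z$ from $\log Z<e\le D$. The total is $O(DZ^{1+\varepsilon})$, and $1+\sqrt3/2<15/8$. ∎

The next lemma is a uniform Hilbert irreducibility estimate, proved by Heath-Brown's $p$-adic determinant method [HB].

**Lemma 9.** *Let $\Phi,\Psi\in\mathcal O[T]$ be non-constant, of degree at most $d$, with coefficients of size at most $B^C$. Consider the solutions $t,u\in\mathcal O$ of $\Phi(u)=\Psi(t)$ with $\|t\|\le B$ and $\|u\|\le B^C$. All but $O_{K,d,C}(B^{2n/3})$ of them satisfy $u=\phi(t)$ for some $\phi\in K[T]$ with $\Phi\circ\phi=\Psi$.*

*Proof.* Only $O(1)$ solutions have $\Phi'(u)=0$. For the others, $\Phi'(u)$ has norm $B^{O(1)}$. So there is a list of $O(1)$ primes with $\mathrm{Nm}\,\mathfrak p\asymp B^{2n/3}$ such that each of these solutions has $\mathfrak p\nmid\Phi'(u)$ for some listed $\mathfrak p$. For each $\mathfrak p$, such solutions fall into at most $d\,\mathrm{Nm}\,\mathfrak p$ classes modulo $\mathfrak p$.

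Fix a class, containing a solution $(t_0,u_0)$. By Hensel's lemma, on this class $u$ is a power series in $t-t_0$ with coefficients in $\mathcal O_{\mathfrak p}$. Evaluate the $2I$ monomials $t^iu^j$, with $0\le i<I$ and $j\in\{0,1\}$, at any $2I$ solutions in the class. The resulting determinant is divisible by $\mathfrak p^{0+1+\dots+(2I-1)}$, and its norm is $O_I(B^{n(I^2+CI)})$. Fix $I$ with $\frac23I(2I-1)>I^2+CI$. Then the determinant vanishes.

Hence all solutions in the class satisfy one non-trivial equation $a(t)+b(t)u=0$, with $a,b\in K[T]$ of degree less than $I$. By Bézout's theorem, an irreducible factor of $\Phi(U)-\Psi(T)$ in $K[T,U]$ of degree at least 2 in $U$ vanishes at $O(1)$ of them. The leading coefficient of $\Phi(U)-\Psi(T)$ in $U$ is constant, so every other irreducible factor is a scalar multiple of some $U-\phi(T)$. ∎

## 5. Almost all common values come from linear maps

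**Proposition 10.** *Let $(F,L),(G,M)$ be pairs with $\deg F\le d=\deg G$, and put $\mathcal R=\{\rho\in \mathrm{GL}_2(K):G\circ\rho=F\}$. For all $x\in L$ outside a set of density zero, every $y\in M$ with $G(y)=F(x)$ equals $\rho x$ for some $\rho\in\mathcal R$.*

### Reductions

Write $F=\sum\omega_iF^{(i)}$ and $G=\sum\omega_iG^{(i)}$, where the $\omega_i\in\mathbb C$ are linearly independent over $K$ and the $F^{(i)},G^{(i)}$ have coefficients in $K$. Having three distinct zeros is a Zariski open condition. So there are $t_i\in K$ for which $F'=\sum t_iF^{(i)}$ and $G'=\sum t_iG^{(i)}$ are both forms.

For $x,y\in K^2$, the equation $F(x)=G(y)$ implies $F'(x)=G'(y)$. Only finitely many $\rho$ satisfy $G'\circ\rho=F'$. For each of them outside $\mathcal R$, the equation $G(\rho x)=F(x)$ confines $x$ to finitely many lines. It therefore suffices to treat forms over $K$.

We may change variables by $\mathrm{GL}_2(K)$, enlarge the lattices, and multiply both forms by a common constant. So assume that $L=M=\mathcal O^2$ and that $F,G$ have coefficients in $\mathcal O$. We consider $x\in\mathcal B$ with $F(x)\ne0$. By Lemma 7, every solution $y$ has $\|y\|\le B^C$.

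### Case 1: every zero of $G$ has multiplicity less than $d/2$

Put $\delta=1/(20d)$. We first show that, for some $\eta>0$,
$$\#\{y\in\mathcal O^2:\ 0<\|G(y)\|\ll B^d,\ \|y\|>B^{1+\delta}\}\ll B^{2n-\eta}.\tag{2}$$
The argument is a dissection into convex bodies, in the spirit of [Th].

At each infinite place $v$, regard $G$ and $y$ as embedded in $\mathbb C$. Let $Y_v$ be the least number $2^kB$, with $k\ge0$, such that $|y|\le Y_v$. Let $m_v$ be the linear factor of $G$ that is smallest at $y$, and let $f<d/2$ be its multiplicity. If $Y_v>B$, then $|m_v(y)|^fY_v^{d-f}\ll B^d$. Since $(d-f)/f>1+2/d$, we obtain
$$|y|\le Y_v,\qquad |m_v(y)|\ll B(B/Y_v)^{1+2/d}.$$
This also holds, trivially, when $Y_v=B$.

Some $Y_v$ exceeds $B^{1+\delta}$, and all are $B^{O(1)}$ by Lemma 7. So the vectors in (2) lie in $(\log B)^{O(1)}$ bodies as in (a), each of volume $O(B^{2n-2\delta/d})$. It remains to treat a body whose integral points lie on a $K$-line $\ell$ on which $G\not\equiv0$. There $\|G(y)\|^{1/d}$ extends to a norm on $\ell\otimes\mathbb R$, and it is at least 1 at non-zero integral vectors. By packing, $\ell$ contributes $O(B^n)$ vectors. This proves (2).

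If $\deg F<d$, apply (2) with $B^{1-1/d}$ in place of $B$. Since $(1-1/d)(1+\delta)<1$, there are $O(B^{2n-\eta'})$ possible $y$ in total, for some $\eta'>0$. By (c), they account for $o(B^{2n})$ vectors $x$, and we are done.

Now let $\deg F=d$. By (2) and (c), we may assume $\|y\|\le B^{1+\delta}$. Let $W\subset\mathbb P^3$ be the surface $F(x)=G(y)$.

Every geometric component of $W$ has degree $k\ge3$. To see this, let $\Theta(x,y)$ be its equation. Then $\Theta(0,y)$ divides $G(y)$, so it is non-zero. Fix $\xi$ with $F(\xi)\ne0$. The equation $\Theta(\xi,y)=0$ defines an affine plane curve of degree $k$ on which $G$ is a non-zero constant. On any component of this curve, $(y_1:y_2)$ is non-constant, so it takes every value on the smooth completion. It can equal a zero of $G$ only at infinity. Thus the curve has at least three points at infinity, and $k\ge3$.

Apply Lemma 8 with $Z=B^{n(1+\delta)}$. Only $o(B^{2n})$ points $(x:y)$ lie off the $K$-rational lines of $W$. By (b), they account for $o(B^{2n})$ vectors $x$.

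Suppose finally that $(x:y)$ lies on a $K$-rational line of $W$. If the line contained a point $(0:y')$, then $G(y+ty')$ would be a non-zero constant in $t$. Every linear factor of $G$ would then vanish at $y'\ne0$, which is impossible. So the line is the graph of a $K$-linear map $\rho$ with $G\circ\rho=F$. This map is invertible, because $F$ has more than one zero.

### Case 2: $G$ has a zero of multiplicity $f\ge d/2$

Since $G$ has at least three zeros, this zero is unique, and hence $K$-rational. We may assume it is $y_1=0$. Then $y_1^f\mid F(x)$.

Call $F$ *heavy* if it has a zero of multiplicity $e\ge f$. Such a zero is again unique and rational, and $e<2f$. We may assume it is $x_1=0$. Put $x_1^*=x_1$ if $F$ is heavy, and $x_1^*=1$ otherwise.

*Claim.* For every $\kappa>0$ there is a non-zero $c\in\mathcal O$ with the following property. For $x$ outside a set of upper density at most $\kappa$, the condition $y_1^f\mid F(x)$ implies $y_1\mid cx_1^*$.

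We use a power-free sieve with lattices, as in [Gr]. Write $F=a\prod F_i^{e_i}$, with $a\in K^\times$ and with $F_i\in\mathcal O[X_1,X_2]$ irreducible over $K$ and pairwise non-proportional. If $F$ is heavy, take $F_1=X_1$. Put $k_i=\max(2,\lceil f/e_i\rceil)$. Since $e_i\deg F_i\le2f$, we have $\deg F_i\le2k_i$.

Call $\mathfrak p$ *large* if $\mathrm{Nm}\,\mathfrak p>z$. Take $z$ so big that, at each large prime, $a$ is a unit and $\prod F_i$ has non-zero squarefree reduction. Call $x$ *bad* if some large $\mathfrak p$ satisfies $x\in\mathfrak p\mathcal O^2$ or $\mathfrak p^{k_i}\mid F_i(x)$ for some $i$.

Such a prime has $\mathrm{Nm}\,\mathfrak p\ll B^{2n}$. By Hensel's lemma, it confines $x$ to $O(1)$ lattices of index at least $(\mathrm{Nm}\,\mathfrak p)^2$. By (a), the bad $x$ consist of $O(B^{2n}/z)$ points together with points on $O(B^{2n}/\log B)$ lines. By (b), they have upper density $O(1/z)$.

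If $x$ is not bad, a large $\mathfrak p$ divides at most one $F_i(x)$, and then $v_{\mathfrak p}(F(x))\le e_i(k_i-1)$. If $e_i<f$, this is less than $f$, so $\mathfrak p\nmid y_1$. Otherwise $F_i=X_1$ and the valuation is less than $2f$, so $v_{\mathfrak p}(y_1)\le1=v_{\mathfrak p}(x_1)$. At the finitely many other primes, $v_{\mathfrak p}(F(x))$ is bounded outside a set of arbitrarily small density. This proves the claim.

Discard the exceptional set of the claim, and the $x$ with $x_1=0$. By (c), there are $O(B^{n+\varepsilon})$ choices for $(x_1,y_1)$. For each, apply Lemma 9 to $G(y_1,T)$ and $F(x_1,T)$. Apart from $O(B^{5n/3+\varepsilon})$ vectors $x$, every solution has $y_2=\phi(x_2)$, where $\phi\in K[T]$ satisfies
$$G(y_1,\phi(T))=F(x_1,T).\tag{3}$$

Suppose $F$ is heavy. Comparing degrees in (3) gives
$$0<(d-f)\deg\phi=\deg F-e\le d-f.$$
So $\deg F=d$ and $\phi=\phi_0+\phi_1T$ with $\phi_1\ne0$. Put
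$$\rho(X_1,X_2)=\left(\frac{y_1}{x_1}X_1,\ \frac{\phi_0}{x_1}X_1+\phi_1X_2\right).$$
Then $\rho x=y$. Also $G\circ\rho=F$, by (3) and homogeneity.

Suppose $F$ is not heavy. The polynomial $\chi(T)=\phi(x_1T)/y_1$ satisfies
$$G(1,\chi(T))=\lambda F(1,T),\qquad \lambda=x_1^{\deg F}/y_1^d.$$
Let $\alpha\ne\beta$ be roots of $G(1,T)$. Then $\chi-\alpha=bU_1$ and $\chi-\beta=bU_2$, where $b$ is the leading coefficient of $\chi$ and $U_1,U_2$ are monic divisors of $F(1,T)$. The relation $b(U_1-U_2)=\beta-\alpha$ determines $b$ from $U_1,U_2$. So $\chi$, and hence $\lambda$, lies in a fixed finite set. Since $y_1\mid c$, the norm of $x_1$ is bounded. By (c), this leaves $O(B^{n+\varepsilon})$ vectors $x$.

Letting $\kappa\to0$ completes the proof of Proposition 10. ∎

## 6. Proofs of the main theorems

Let $\deg F\le\deg G$, let $\Gamma=\mathrm{Aut}(F)$, and put $S=\{x\in L:F(x)\in G(M)\}$. Since $\Gamma$ embeds in $\mathrm{GL}_{2n}(\mathbb Q)$, Minkowski's theorem bounds $|\Gamma|$ in terms of $n$.

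If $\mathcal R$ is empty, then $S$ has density zero by Proposition 10. Otherwise choose $\rho\in\mathcal R$ and replace $(G,M)$ by the isomorphic pair $(F,\rho^{-1}M)$. Now $G=F$, and Proposition 10 shows that $S$ is the union of $L\cap\Gamma M$ and a set of density zero. The set $L\setminus\Gamma M$ is periodic, so it is empty or has positive density. Hence
$$F(L)\subset F(M)\iff L\subset\Gamma M.\tag{4}$$

*Proof of Theorem 2.* Necessity follows from this discussion and Proposition 6. Sufficiency follows from (1). ∎

*Proof of Theorem 1.* A maximal $P$ exists, because there are finitely many lattices between $L$ and $N=\sum gL$. We have $\Gamma P=\Gamma L$, so each $(F,Q_{\mathfrak n})$ has value set $F(L)$ by (1).

Conversely, let $G(M)=F(L)$. Apply the discussion above with the form of smaller degree first. We may then assume $G=F$, and (4) gives $\Gamma M=\Gamma P$. In particular $M\subset N$. Apply Proposition 6 to $P\subset\Gamma M$. It gives $P'\supset P$ and an ideal $\mathfrak n$, transitive for $(F,P')$, with $g_0M\in\mathbb P(P',\mathfrak n)$. Then $P'\subset\Gamma M=\Gamma L$, so $P'=P$ by maximality. By transitivity, $(F,M)\cong(F,Q_{\mathfrak n})$.

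An isomorphism between $(F,Q_{\mathfrak n})$ and $(F,Q_{\mathfrak n'})$ lies in $\Gamma$, so its determinant is a unit. Since $\bigwedge^2Q_{\mathfrak n}=\mathfrak n\bigwedge^2P$, this forces $\mathfrak n=\mathfrak n'$. Finally, $\mathrm{Nm}\,\mathfrak n\le\psi(\mathfrak n)\le|\Gamma|$, which bounds the number of transitive ideals in terms of $n$. ∎

*Proof of Theorem 5.* Suppose we know that $G=F$ and $\Gamma L=\Gamma M$. With $N=\sum gL$, write $\hat L=[u,\mathfrak l]$. After replacing $M$ by some $gM$, we have $\hat M=[u,\mathfrak a]$. It then suffices to prove $\mathfrak a=\mathfrak l$.

If the multiplicities agree, so do the value sets, and we are in this situation. By Proposition 10, for almost all $x\in N$ the solutions $y\in N$ of $F(y)=F(x)$ are the $|\Gamma|$ distinct vectors $gx$. So
$$\#\{g:gx\in L\}=\#\{g:gx\in M\}$$
for almost all $x\in N$, and by periodicity for all $x\in N$. Taking $x\in\mathfrak lN$ gives $\mathfrak lN\subset M$, that is, $\mathfrak a\mid\mathfrak l$. By symmetry, $\mathfrak a=\mathfrak l$.

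Suppose instead that the primitive values agree. Let $L^*$ be the compact set of primitive vectors of $\hat L$. By the usual coprimality sieve, the vectors of $L$ in any non-empty relatively open subset of $L^*$ have positive lower density. So Proposition 10 lets us assume $G=F$, and shows that a dense subset of $L^*$ lies in the compact set $\Gamma M^*$. By symmetry, $\Gamma L^*=\Gamma M^*$. Taking multiples gives $\Gamma L=\Gamma M$. Now $\Gamma L^*$ meets $\mathfrak c\hat N$ exactly when $\mathfrak c\mid\mathfrak l$, and likewise for $M$ and $\mathfrak a$. Hence $\mathfrak a=\mathfrak l$. ∎

*Proof of the first part of Theorem 4.* We may assume $G=F$ and choose $x_0\in L\setminus\Gamma M$. For each $g\in\Gamma$, choose a character $\chi_g$ of $L/(L\cap gM)$ with $\chi_g(x_0)\ne1$. The function $\prod_g(1-\chi_g)$ is non-zero at $x_0$, vanishes on $L\cap\Gamma M$, and is a combination of at most $2^{|\Gamma|}$ characters. A non-zero function $\varphi$ on a finite abelian group $A$ satisfies the uncertainty inequality $|\mathrm{supp}\,\varphi|\,|\mathrm{supp}\,\hat\varphi|\ge|A|$. So $L\setminus\Gamma M$ has density at least $2^{-|\Gamma|}$. ∎

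## 7. The constant 5/6

Let $K=\mathbb Q$ and $L\not\subset\Gamma M$. We must show that the density $\mu$ of $L\setminus\Gamma M$ in $L$ is at least $1/6$. The image $\bar\Gamma$ of $\Gamma$ in $\mathrm{PGL}_2(\mathbb Q)$ acts on lattices and has order 1, 2, 3, 4 or 6.

Put $N=\sum gL$ and replace $M$ by $M\cap N$. If $\sum gM\ne N$, then $L\not\subset\sum gM$, and $\mu\ge1/2$. So assume $\sum gM=N$. Then $N/L$ and $N/M$ are cyclic, of orders $l$ and $a$ say.

We need the following fact.

> $(*)$ Every orbit of $\Gamma$ on $\mathbb P(N,4)$ has size at most 3, and no orbit on $\mathbb P(N,8)$ has size 6.

This is clear if $|\bar\Gamma|\le3$. Otherwise $\pm\Gamma$ is the full symmetry group of the square or hexagonal lattice $N$. In the square case, $|\bar\Gamma|=4$, and each point of $\mathbb P^1(\mathbb Z/4)$ is fixed by $(x,y)\mapsto(y,x)$ or by $(x,y)\mapsto(x,-y)$.

In the hexagonal case, the three involutions of $\bar\Gamma$ are conjugate to $(x,y)\mapsto(y,x)$, which fixes four points of $\mathbb P^1(\mathbb Z/8)$. Their fixed sets are disjoint, since an element of order 3 has no fixed point. They therefore exhaust the twelve points, and all orbits have size 3. This proves $(*)$.

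**Case A: some odd prime $p$ has $v_p(a)>v_p(l)$.** Each $L_p\cap gM_p$ lies in a sublattice of $L_p$ of index $p$. If $j$ such sublattices suffice for all $g$, then
$$\mu\ge(p+1-j)(p-1)/p^2.$$
Since $j\le6$, this exceeds $1/6$ for $p\ge7$. It remains to show that $j\le3$ for $p=3$ and $j\le4$ for $p=5$.

If $p\nmid l$, take for $j$ the size of the orbit of $M+pN$. It divides $|\bar\Gamma|$, and it is less than $p+1$ by Theorem 3. This gives both bounds.

If $p\mid l$, then either $gM_p\subset L_p$, or $L_p\cap gM_p$ lies in the index-$p$ sublattice $L_p\cap pN_p$. The $g\in\bar\Gamma$ of the first kind form at most one coset of the stabiliser of $L_p$. This stabiliser is a proper subgroup, so $j\le1+3$. For $p=3$ it cannot have order 3. Indeed, the normal subgroup of order 3 has a unique fixed point in $\mathbb P(N,3)$. That point is fixed by $\Gamma$, whereas $L+3N$ is not. So $j\le3$ when $p=3$.

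**Case B: $v_2(a)>k:=v_2(l)$ and $4\mid a$.** For $1\le j\le v_2(a)$, let $s_j$ be the size of the orbit of $M+2^jN$. Then $s_1\in\{2,3\}$ and $s_{j+1}\in\{s_j,2s_j\}$. Doubling occurs at most once, and $s_2=s_1$ by $(*)$.

If $k=0$, at least half of the primitive vectors of $N_2$ are missed, so $\mu\ge3/8$.

Let $1\le j\le k$. The vectors $2^{k-j}w$ with $w\in(L_2+2^jN_2)\setminus2N_2$ form a subset of $L_2$ of relative measure $2^{j-k-1}$. These subsets are disjoint for different $j$. Such a vector lies in $gM_2$ only if $w\in gM_2+2^{j+1}N_2$. The $w$ are equally divided between the two points of $\mathbb P(N,2^{j+1})$ above $L+2^jN$. If $s_{j+1}=s_j$, at most one of these points lies in the orbit of $M+2^{j+1}N$. So such a $j$ contributes at least $2^{j-k-2}$ to $\mu$.

If $s_{k+1}=s_k$, this gives $\mu\ge1/4$. Otherwise $k\ge2$, and every $j<k$ contributes. For $k\ge3$ we get $\mu\ge1/8+1/16>1/6$. For $k=2$, $(*)$ forces $s_1=2$. Then the vectors $4w$, with $w$ in the non-zero class of $N/2N$ missed by $\Gamma M$, contribute $1/16$. Again $\mu\ge1/8+1/16$.

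In the remaining cases we use the following observation. If $1\le v_p(a)\le v_p(l)$ and $L_p\not\subset gM_p$, then
$$L\cap gM\subset L\cap pN,\qquad [L:L\cap pN]=p.\tag{5}$$

**Case C: $a\mid l$.** Each $g\in\bar\Gamma$ satisfies (5) for some $p$. At most six primes are needed, so
$$\mu\ge\prod_{p\le13}(1-1/p)=\frac{192}{1001}>\frac16.$$

**Case D: $l$ is odd and $a=2b$ with $b\mid l$.** Each $gM$ meets exactly one of the three non-zero classes of $N/2N=L/2L$. If some class is met by none, then $\mu\ge1/4$. Otherwise each class is met for at most two $g\in\bar\Gamma$.

Call $g$ *good* if $g(M+bN)=L+bN$. For good $g$, the lattice $gM$ contains every vector of $L$ in the class it meets, as well as $2L$. Any other $g$ satisfies (5) for some odd $p$. Since $L\not\subset\Gamma M$, some class is met for no good $g$. Each such class contributes at least $\frac14\cdot\frac23\cdot\frac45=\frac2{15}$ to $\mu$, so we are done if there are two.

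Suppose there is exactly one. Take good $g_1,g_2$ belonging to the other two classes, and put $s=g_2g_1^{-1}\ne1$. This element stabilises $L+bN$. So left multiplication by $s$ preserves the good elements, and $s$ fixes the exceptional class. The two elements belonging to that class are therefore $g$ and $sg$, for some $g$. The lattices $g(M+bN)$ and $sg(M+bN)$ differ from $L+bN$ at the same primes. Hence one prime $p\ge3$ serves for both in (5), and $\mu\ge\frac14\cdot\frac23=\frac16$.

**Sharpness.** Consider the form $-rst$ on $N=\{(r,s,t)\in\mathbb Z^3:r+s+t=0\}$. Its automorphism group is $S_3$, permuting the coordinates. Let $L=\{3\mid r\}$ and $M=\{3\mid r,\ 2\mid s\}$. A vector of $L$ lies outside $\Gamma M$ exactly when $s$ and $t$ are odd and $3\nmid s$. This set has density $1/6$. On $L$ and $M$ the form becomes $3XY(3X+Y)$ and $6XY(3X+2Y)$. Dividing both by 3 gives the example in Theorem 4. ∎
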